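\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\title{A Sharp Ramification Dichotomy for Wild Automorphisms in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

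\begin{document}

\begin{abstract}
Let $K$ be a Laurent series field of characteristic $p$ with $[K:K^p]=p^d$, and let $i_n$ be the ramification number of the $p^n$-th power of a wild automorphism of $K$. This setting includes all formal maps in $d$ variables that are tangent to the identity. We prove that only two kinds of growth are possible. Either $i_n=\lambda p^n-\varepsilon_n$ with $\lambda$ rational and $\varepsilon_n$ eventually periodic, or $i_n\geq c\,i_0\,p^{n(1+1/d)}$ for every $n$, where $c>0$ depends only on $p$ and $d$. The exponent $1+1/d$ is optimal for all $p$ and $d$. For a formal map of the first kind, finitely many coefficients determine the whole sequence, and we give a polynomial criterion that computes $\lambda$. For $d=1$ the dichotomy is due to Wintenberger and underlies the theory of $b$-ramified power series. His proof uses the field of norms, whereas ours is an interpolation argument along an orbit. We also deduce a restriction on the periodic points of automorphisms of nonarchimedean polydiscs.
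\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a field of characteristic $p>0$, and give $K=\kappa((X))$ its $X$-adic valuation $v$. We do not assume that $\kappa$ is perfect, and automorphisms of $K$ need not be $\kappa$-linear.

\begin{definition}[Ramification]\label{ramification}
For an automorphism $\sigma$ of $K$, put
\[i(\sigma):=\inf_{a\in K^\times}v\left(\frac{\sigma(a)}{a}-1\right).\]
We call $\sigma$ \emph{wild} if $i(\sigma)>0$. Its \emph{ramification numbers} are then $i_n=i_n(\sigma):=i(\sigma^{p^n})$ for $n\geq0$.
\end{definition}

When $\kappa$ is perfect, the wild automorphisms are the substitutions $X\mapsto X+a_2X^2+\cdots$, which make up the Nottingham group. Imperfect residue fields allow substitutions in several variables as well.

\begin{definition}[$\CN_d(k)$]
For a field $k$ of characteristic $p$, let $\CN_d(k)$ be the group of tuples $f=(f_1,\dots,f_d)$ of series in $k[[x_1,\dots,x_d]]$ with $\ord(f_j-x_j)\geq2$, under composition. Here $\ord$ is the order of vanishing at the origin. Writing $f^m$ for the $m$-th iterate, we put
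\[i_n(f):=\min_j\ \ord\bigl((f^{p^n})_j-x_j\bigr)-1.\]
\end{definition}

\begin{remark}
These numbers do not change when $k$ is enlarged, so we may take $k$ perfect. The completion of the fraction field of $k[[x_1,\dots,x_d]]$ with respect to $\ord$ is then
\[K=k(x_2/x_1,\dots,x_d/x_1)((x_1)),\]
and $[K:K^p]=p^d$. By Taylor's formula, $\ord(a\circ f-a)\geq\ord(a)+i_0(f)$ for every power series $a$, with equality for some $a=x_j$. Thus $a\mapsto a\circ f$ extends to a wild automorphism of $K$ whose ramification numbers are the $i_n(f)$.
\end{remark}

The identity $\sigma^p-1=(\sigma-1)^p$ gives $i_{n+1}\geq p\,i_n$, so the following limit exists.

\begin{definition}
Put $\lambda=\lambda(\sigma):=\lim_{n\to\infty}i_n/p^n\in(0,\infty]$. We call $\sigma$ \emph{slow} if $\lambda<\infty$, and \emph{fast} otherwise.
\end{definition}

Automorphisms of finite order are fast. The $b$-ramified series in one variable, for which $i_n=b(1+p+\cdots+p^n)$, are slow. We study the following problem.

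\begin{question}\label{classify}
How can the ramification numbers of a wild automorphism grow? When can the whole sequence be read off from finitely many coefficients?
\end{question}

In one variable a great deal is known. Wintenberger's theorem \cite{wintenberger} implies that a slow series has $\lambda p^n-i_n$ eventually constant, while the ramification numbers of a fast series grow at least like $p^{2n}$. Keating \cite{keating} and Laubie--Sa\"ine \cite{laubie_saine} gave conditions under which $i_0$ and $i_1$ determine all the $i_n$. These results are the basis of the polynomial criteria for $b$-ramification found by Nordqvist \cite{nordqvist} for $b=2$, by Kallal--Kirkpatrick \cite{kk} for $b^2<p$, and by Nordqvist--Rivera-Letelier \cite{nrl} for $b<p$. Nordqvist \cite{large} treated generic series of larger multiplicity. All of this work concerns $d=1$.

Our main theorem addresses Question~\ref{classify} for every $d$ and every $p$, with no genericity assumption.

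\begin{theorem}\label{mainresult}
For every prime $p$ and every $d\geq1$ there are constants $c,C>0$ with the following properties. Let $K=\kappa((X))$ with $[K:K^p]=p^d$, and let $\sigma\neq1$ be a wild automorphism of $K$.
\begin{enumerate}
\item If $\sigma$ is fast, then for all $n\geq0$,
\[i_n\geq c\,i_0\,p^{n(1+1/d)}.\]
More precisely, if this inequality fails for a single $n$, then $\lambda\leq2i_n/p^n$.
\item If $\sigma$ is slow, then $\lambda$ is rational and
\[i_n=\lambda p^n-\varepsilon_n,\]
where $(\varepsilon_n)$ is eventually periodic and $0\leq\varepsilon_n\leq E:=C\lambda(\lambda/i_0)^d$. Every wild $\sigma'$ with $i(\sigma^{-1}\sigma')>\lambda+2E$ has the same ramification numbers as $\sigma$.
\end{enumerate}
The exponent in (1) is optimal: there is a fast $f\in\CN_d(\BF_p)$ with $i_n(f)=O(p^{n(1+1/d)})$.
\end{theorem}

So growth rates such as $np^n$ never occur. For an automorphism of order $p^{n+1}$, part (1) is a lower bound for the last ramification break of a cyclic extension, in which the residue extension may be inseparable. The periodic term in (2) cannot be replaced by a constant.

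The proof also gives a criterion in terms of coefficients. For $f\in\CN_d(k)$ and $n\geq0$, consider the derivation
\[\delta_n=\sum_{j=1}^d\bigl((f^{p^n})_j-x_j\bigr)\frac{\partial}{\partial x_j}.\]
It is an endomorphism of $k[[x_1,\dots,x_d]]$, regarded as a free module of rank $R=p^d$ over $k[[x_1^p,\dots,x_d^p]]$. Write its characteristic polynomial as $Z^R+P_{n,1}Z^{R-1}+\cdots+P_{n,R}$. Each coefficient of each series $P_{n,\ell}$ is a polynomial over $\BF_p$ in finitely many coefficients of $f$.

\begin{theorem}\label{criterion}
There is a constant $C'$, depending only on $p$ and $d$, with the following property. Let $\Lambda\geq1$, let $p^n>C'\Lambda^d$, and let $f\in\CN_d(k)$. Then $\lambda(f)\leq\Lambda$ if and only if $\ord P_{n,\ell}\leq\ell\Lambda p^n$ for some $\ell$. In that case
\[\lambda(f)=\min_{1\leq\ell\leq R}\frac{\ord P_{n,\ell}}{\ell\,p^n}.\]
\end{theorem}

Section~\ref{history} recalls the one-variable theory and gives examples of what changes when $d>1$, including the example that shows optimality. Section~\ref{proofs} proves Theorems~\ref{mainresult} and~\ref{criterion}, without using the one-variable results. Section~\ref{dynamics} applies the method to periodic points and ends with two questions.

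\section{Ramification of Power Series in One and Several Variables}\label{history}

The first restriction on ramification numbers in one variable is the congruence of \cite{sen}.

\begin{theorem}[Sen, 1969]\label{senthm}
If $f\in\CN_1(k)$, $n\geq1$ and $i_n(f)<\infty$, then $i_n(f)\equiv i_{n-1}(f)\pmod{p^n}$.
\end{theorem}

This resembles the Hasse--Arf theorem, and the main result of \cite{wintenberger} explains why.

\begin{theorem}[Wintenberger, 2004]\label{winthm}
Let $k$ be perfect. Every $f\in\CN_1(k)$ of infinite order arises, through the field of norms, from a generator of the Galois group of a totally ramified $\BZ_p$-extension of a complete discretely valued field with residue field $k$.
\end{theorem}

The upper breaks of this extension are $b_0=i_0$ and $b_n=b_{n-1}+(i_n-i_{n-1})/p^n$. If the base field has characteristic $0$, then $b_{n+1}-b_n$ is eventually constant, and hence so is $\lambda p^n-i_n$. If it has characteristic $p$, then $b_{n+1}\geq pb_n$, and hence $i_n\geq(p-1)p^{2n-1}i_0$. This is the dichotomy of Theorem~\ref{mainresult} for $d=1$; see \cite[\S2]{truncated} for an account over finite fields. The best known form of finite determinacy is from \cite{laubie_saine}.

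\begin{theorem}[Laubie and Sa\"ine, 1998]
Suppose that $f\in\CN_1(k)$ satisfies $p\nmid i_0$ and $i_1<(p^2-p+1)i_0$. Then $i_n=i_0+(1+p+\cdots+p^{n-1})(i_1-i_0)$ for all $n\geq1$.
\end{theorem}

Over an imperfect residue field much of classical ramification theory fails; see the survey \cite{xiao_zhukov}. Hyodo \cite{hyodo} proved inequalities between the successive layers of a cyclic extension in that setting. Abrashkin \cite{abrashkin} and Scholl \cite{scholl} constructed higher fields of norms, which produce automorphisms from suitable towers of fields. We know of no converse like Theorem~\ref{winthm}. Even Sen's congruence is false in several variables, as our first example shows.

\begin{example}[The periodic term]
Let $\beta\in\overline{\BF}_p$ have degree $m\geq2$ over $\BF_p$. With $x$ a column of three variables, define $f\in\CN_4(\overline{\BF}_p)$ by
\[f(t,x)=(t,\;x+t^3Mx),\qquad M=\begin{pmatrix}0&t^{-1}&0\\0&1&t^{-1}\\0&0&\beta\end{pmatrix}.\]
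For $q=p^n$ we have $f^q(t,x)=(t,\,x+t^{3q}M^qx)$. The $(1,2)$ entry of $M^q$ is $t^{-1}$. The only entry that can have a double pole is the $(1,3)$ entry, which equals $t^{-2}(\beta^q-\beta)/(\beta^2-\beta)$. Therefore $i_n(f)=3p^n-1$ if $m\mid n$, and $i_n(f)=3p^n-2$ otherwise. So the period of $(\varepsilon_n)$ can be arbitrarily long, even for fixed $p$, $d$ and $\lambda$.
\end{example}

Formal groups are a standard source of wild automorphisms in one variable \cite{lubin}. The groups $G_{d,1}$ in Manin's classification \cite{manin} give the extremal examples in $d$ variables.

\begin{example}[Optimality]\label{sharp}
Consider the Dieudonn\'e module $\BZ_p[V]/(V^{d+1}-p)$ with $F=V^d$. The operator $F$ is topologically nilpotent, its cokernel has dimension $d$ over $\BF_p$, and $F^{d+1}=p^d$. By contravariant Dieudonn\'e theory \cite[Ch.~III]{demazure}, this module belongs to a $d$-dimensional commutative formal group $G$ over $\BF_p$ on which $[p^d]$ is the $(d+1)$-st power of Frobenius:
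\[[p^d](x_1,\dots,x_d)=\bigl(x_1^{p^{d+1}},\dots,x_d^{p^{d+1}}\bigr).\]
Let $f=[1+p^{2d}]\in\CN_d(\BF_p)$. For $m\geq0$ we have $(1+p^{2d})^{p^{dm}}=1+ep^{d(m+2)}$ with $p\nmid e$. Hence
\[f^{p^{dm}}(x)=x+_G[e]\bigl([p^{d(m+2)}](x)\bigr),\qquad\text{and so}\qquad i_{dm}(f)=p^{(d+1)(m+2)}-1.\]
Since $i_n$ increases with $n$, the map $f$ is fast and $i_n(f)=O(p^{n(1+1/d)})$.
\end{example}

Finally, there is no gap at all when $[K:K^p]$ is infinite.

\begin{example}
Let $\kappa=\BF_p(x_0,x_1,\dots)$, and let $e_0\leq e_1\leq\cdots$ be positive integers. Define $\sigma$ by $\sigma(X)=X$ and $\sigma(x_j)=x_j+X^{e_j}x_{j+1}$. For $q=p^n$ we have $\sigma^q(x_j)=x_j+X^{e_j+\cdots+e_{j+q-1}}x_{j+q}$, so $i_n=e_0+\cdots+e_{q-1}$. Thus $i_n/p^n$ can tend to infinity arbitrarily slowly.
\end{example}

\section{Classification of the Growth of Ramification Numbers}\label{proofs}

For the sake of Section~\ref{dynamics}, we allow valuations that are not discrete. Throughout this section, $K$ is a field of characteristic $p$, complete for a valuation $v\colon K\to\BR\cup\{\infty\}$. We assume that $K$ has \emph{coordinates} $t_1,\dots,t_d$, with $d\geq1$. By this we mean that the monomials $t^\alpha$ with $0\leq\alpha_j<p$ form an orthogonal basis of $K$ over $K^p$:
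\[v\Bigl(\sum_\alpha b_\alpha^pt^\alpha\Bigr)=\min_\alpha v(b_\alpha^pt^\alpha)\qquad(b_\alpha\in K).\]
By induction, for every power $q$ of $p$ the monomials with $0\leq\alpha_j<q$ then form an orthogonal basis over $K^q$. For $K=\kappa((X))$ we can take $X$ together with a $p$-basis of $\kappa$. For the field attached to $\CN_d(k)$ we can also take $x_1,\dots,x_d$.

Wild automorphisms and their ramification numbers are defined as in Definition~\ref{ramification}. A wild automorphism is an isometry. For an additive operator $S$ on $K$, put
\[v(S)=\inf_{a\neq0}\bigl(v(Sa)-v(a)\bigr).\]
For operators with $v>-\infty$ we have $v(SS')\geq v(S)+v(S')$ and $v(S+S')\geq\min(v(S),v(S'))$.

Fix a wild automorphism $\sigma\neq1$. As in \cite{optimal,kk}, we work with the difference operator $\Delta=\sigma-1$. Since $\Delta^{p^n}=\sigma^{p^n}-1$, we have $i_n=v(\Delta^{p^n})$. The sequence $\lambda_n:=i_n/p^n$ is nondecreasing with limit $\lambda$. The sequence $v(\Delta^m)$ is superadditive, so Fekete's lemma gives
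\begin{equation}\label{fekete}
\lambda=\lim_{m\to\infty}\frac{v(\Delta^m)}{m}=\sup_{m\geq1}\frac{v(\Delta^m)}{m}.
\end{equation}

Our plan is to view the powers of $\sigma$ as points of a $d$-dimensional polydisc. If some $v(\Delta^m)$ is much smaller than \eqref{fekete} suggests, we construct analytic functions of small norm that separate these points. We then show that in $d$ variables there is room for only a limited number of such points.

For a complete valued field $L$, write $\CO_L$ and $\fm_L$ for the valuation ring and its maximal ideal. Let $\CB_L$ be the ring of power series over $L$ in $Y=(Y_1,\dots,Y_d)$ with bounded coefficients. For $G\in\CB_L$, let $v(G)$ be the infimum of the valuations of the coefficients. Such a series can be evaluated at any point of $\fm_L^d$, and re-expanding it about such a point does not change $v(G)$. For $\nu\geq0$, put
\[y_\nu=\left(\frac{\sigma^\nu(t_1)}{t_1}-1,\dots,\frac{\sigma^\nu(t_d)}{t_d}-1\right)\in\fm_K^d.\]
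The valuation of a vector is the least valuation of its entries. If $p^j$ divides $\nu-\nu'$, then $\sigma^\nu-\sigma^{\nu'}$ is a multiple of $\sigma^{p^j}-1$ in $\BF_p[\sigma]$. Therefore
\begin{equation}\label{close}
v(y_\nu-y_{\nu'})\geq i_j\qquad\text{whenever }\nu\equiv\nu'\pmod{p^j}.
\end{equation}

The first lemma is Taylor's formula with Hasse derivatives.

\begin{lem}\label{taylor}
There is a ring homomorphism $\tau\colon K\to\CB_K$ such that, for all $a\in K$, the series $\tau(a)$ has constant term $a$ and satisfies
\[v(\tau(a))=v(a),\qquad\tau(a)(y_\nu)=\sigma^\nu(a)\quad(\nu\geq0).\]
The coefficient of $Y_j$ in $\tau(a)$ is $t_j\,\partial a/\partial t_j$.
\end{lem}

\begin{proof}
For a power $q$ of $p$, the rule $t_j\mapsto t_j(1+Y_j)$ defines a $K^q$-algebra homomorphism from $K$ to $K[Y]/(Y_1^q,\dots,Y_d^q)$ that is the identity modulo $(Y)$. For $q'>q$, the homomorphism of level $q'$ sends $a^q$ to $a^q$ modulo $(Y_1^q,\dots,Y_d^q)$. So these homomorphisms are compatible, and we let $\tau$ be their limit. If $a=\sum b_\alpha^qt^\alpha$ and all $\beta_j<q$, then the coefficient of $Y^\beta$ in $\tau(a)$ is $\sum\binom{\alpha}{\beta}b_\alpha^qt^\alpha$. By orthogonality it has valuation at least $v(a)$. This formula also gives the constant and linear terms.

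Now put $\varphi(a)=\tau(a)(y_\nu)$ and $\psi=\sigma^\nu$. These are ring homomorphisms that agree on the $t_j$. Both $v(\varphi-1)$ and $v(\psi-1)$ are at least $i_0$, so $v(\varphi-\psi)\geq i_0$. It follows that
\[\varphi(a)-\psi(a)=\sum_\alpha\bigl(\varphi(b_\alpha)-\psi(b_\alpha)\bigr)^q\,\psi(t^\alpha)\]
has valuation at least $v(a)+qi_0$. Letting $q\to\infty$ gives $\varphi=\psi$.
\end{proof}

We now construct the separating functions. The idea is to form an approximate eigenvector of $\sigma$ whose eigenvalue is an indeterminate, and then to differentiate with respect to the eigenvalue.

\begin{prop}\label{interpolate}
Let $0<u<\lambda$ and let $N\geq1$ be an integer. Suppose that $v(\Delta^m)\leq(m-N)u$ for some $m\geq0$. Then there are a complete valued extension $L$ of $K$ and series $G_0,\dots,G_{N-1}\in\CB_L$ such that
\[v(G_\ell)\geq-\ell u\qquad\text{and}\qquad G_\ell(y_\nu)=\binom{\nu}{\ell}\quad\text{for }0\leq\nu<N.\]
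\end{prop}

\begin{proof}
Let $\mu$ be an indeterminate, and let $L$ be the completion of $K(\mu)$ for the Gauss valuation $v(\sum a_j\mu^j)=\min_j(v(a_j)+ju)$. Extend $\sigma$ to an isometric automorphism of $L$ fixing $\mu$, and put $z=1+\mu$.

Choose $a\in K^\times$ with $v(\Delta^ma)\leq v(a)+(m-N+1)u$. Since $u<\lambda$, equation \eqref{fekete} provides $J>m$ with $v(\Delta^J)\geq Ju$. Put
\[U=\sum_{j=0}^{J-1}\mu^{-j}\Delta^ja.\]
The term $j=m$ shows that $v(U)\leq v(a)-(N-1)u$. On the other hand,
\[\sigma(U)-zU=(\Delta-\mu)U=\mu^{1-J}\Delta^Ja-\mu a\]
has valuation at least $v(a)+u\geq v(U)+Nu$. Thus $\sigma(U)/U\equiv z\pmod{\mu^N\CO_L}$. Applying powers of $\sigma$ to this congruence and multiplying, we get $\sigma^\nu(U)/U\equiv z^\nu$ for all $\nu\geq0$. By Lemma~\ref{taylor} and the definition of the Gauss valuation, the series
\[G=U^{-1}\sum_{j=0}^{J-1}\mu^{-j}\tau(\Delta^ja)\]
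lies in $\CO_L[[Y]]$ and has constant term $1$. So it is a unit of $\CO_L[[Y]]$, and
\begin{equation}\label{character}
G(y_\nu)=\sigma^\nu(U)/U\equiv z^\nu\pmod{\mu^N\CO_L}.
\end{equation}

Define $K$-linear operators $D_\ell$ on $K(\mu)$ by the expansion $P(\mu+\mu s)=\sum_\ell(D_\ell P)s^\ell$. For a nonzero polynomial $P$, the quotient $P(\mu+\mu s)/P(\mu)$ lies in the multiplicative group $1+s\CO_L[[s]]$. The same therefore holds for nonzero rational functions. Hence $v(D_\ell P)\geq v(P)$, and $D_\ell$ extends by continuity to $L$ with the same bound. Note that $D_\ell(z^\nu)=\binom{\nu}{\ell}\mu^\ell z^{\nu-\ell}$.

Apply $D_\ell$ to the coefficients of $G$, and set
\[H_\ell=z^\ell\,(D_\ell G)/G\in\CO_L[[Y]].\]
The entries of $y_\nu$ lie in $K$, so $(D_\ell G)(y_\nu)=D_\ell(G(y_\nu))$. From \eqref{character} we obtain
\[H_\ell(y_\nu)\equiv\mu^\ell\binom{\nu}{\ell}\pmod{\mu^N\CO_L}.\]

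It remains to remove the error. Let $\Gamma\subset L^N$ be the $\CO_L$-module with basis $e_\ell=\bigl(\mu^\ell\binom{\nu}{\ell}\bigr)_{0\leq\nu<N}$, for $0\leq\ell<N$. The matrix of binomial coefficients is unitriangular, so $\Gamma\supset\mu^{N-1}\CO_L^N$. The vector $(H_\ell(y_\nu))_\nu$ is therefore congruent to $e_\ell$ modulo $\mu\Gamma$, and these $N$ vectors form another basis of $\Gamma$. So some $\CO_L$-linear combination of $H_0,\dots,H_{N-1}$ has $e_\ell$ as its vector of values. Dividing it by $\mu^\ell$ gives $G_\ell$.
\end{proof}

The dimension enters through the next statement, which does not involve $\sigma$. Its proof is a Weierstrass division carried out one scale at a time.

\begin{prop}\label{count}
Let $L$ be a complete valued field, let $n\geq1$, and let $y_\nu\in\fm_L^d$ for $0\leq\nu<p^n$. Let $0=r_{-1}<r_0<\cdots<r_{n-1}$ and $w_0,\dots,w_{n-1}\geq0$ be real numbers. Suppose that for $0\leq j<n$:
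\begin{enumerate}
\item $v(y_\nu-y_{\nu'})\geq r_j$ whenever $\nu\equiv\nu'\pmod{p^j}$;
\item for each residue class modulo $p^{j+1}$ there is an $I\in\CB_L$ with $v(I)\geq-w_j$, such that $I(y_\nu)=1$ if $\nu$ lies in the class and $I(y_\nu)=0$ otherwise.
\end{enumerate}
Then
\[p^{n/d}\leq1+\sum_{j=0}^{n-1}\frac{w_j}{r_j-r_{j-1}}.\]
\end{prop}

\begin{proof}
For $y\in\fm_L^d$, $r\geq0$ and $G=\sum g_\alpha(Y-y)^\alpha\in\CB_L$, put
\[v_{y,r}(G)=\inf_\alpha\bigl(v(g_\alpha)+r|\alpha|\bigr).\]
We have $v_{y,r}(G)\geq v(G)$ and $v_{y,r}(GG')\geq v_{y,r}(G)+v_{y,r}(G')$. If $y'\in\fm_L^d$ and $v(y'-y)\geq r$, then $v_{y',r}=v_{y,r}$, and in particular $v(G(y'))\geq v_{y,r}(G)$.

By a \emph{cluster of level $j$} we mean the set of points $y_\nu$ with $\nu$ in a given class modulo $p^j$. Define integers $h_n=0$ and $h_j=h_{j+1}+\lfloor w_j/(r_j-r_{j-1})\rfloor$. We prove the following claim by descending induction on $j$.

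\smallskip
\emph{Let $W$ be a cluster of level $j$ and let $y\in W$. Every $G\in\CB_L$ agrees on $W$ with a polynomial $Q$ of total degree at most $h_j$ such that $v_{y,r_{j-1}}(Q)\geq v_{y,r_{j-1}}(G)$.}
\smallskip

For $j=n$ the cluster is a single point, and we take $Q=G(y)$. Suppose that $j<n$, and write $r=r_{j-1}$ and $r'=r_j$. Expand $G$ about $y$ as $G=G_-+G_+$, where $G_-$ consists of the terms of degree at most $h_j$. Then $v_{y,r}(G_-)\geq v_{y,r}(G)$, and
\[v_{y,r'}(G_+)\geq v_{y,r}(G)+(h_j+1)(r'-r).\]
Let $W_1,\dots,W_p$ be the clusters of level $j+1$ in $W$, and let $I_1,\dots,I_p$ be the corresponding series from (2). By (1), $v_{y,r'}$ does not change when $y$ is replaced by another point of $W$. So the induction hypothesis gives polynomials $Q_e$ of degree at most $h_{j+1}$, agreeing with $G_+$ on $W_e$, such that $v_{y,r'}(Q_e)\geq v_{y,r'}(G_+)$. The bound on the degree gives
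\[v_{y,r}(Q_e)\geq v_{y,r'}(Q_e)-h_{j+1}(r'-r).\]
The series $G'=\sum_eI_eQ_e\in\CB_L$ therefore agrees with $G_+$ on $W$ and satisfies
\[v_{y,r}(G')\geq v_{y,r}(G)+\eta,\qquad\text{where }\eta=(h_j-h_{j+1}+1)(r'-r)-w_j>0.\]
Thus $G$ agrees with $G_-+G'$ on $W$. Repeat the construction with $G'$ in place of $G$, and continue indefinitely. Each step gains the same $\eta$, so the remainders tend to zero on $W$. The sum $G_-+(G')_-+\cdots$ converges to a polynomial $Q$ of degree at most $h_j$ with the required properties. This proves the claim.

By (2) with $j=n-1$, the evaluation map $\CB_L\to L^{p^n}$ is surjective. By the claim with $j=0$, it remains surjective on polynomials of degree at most $h_0$. Hence $p^n\leq(h_0+1)^d$.
\end{proof}

Both halves of Theorem~\ref{mainresult} come from the following inequality.

\begin{corollary}\label{key}
Let $0<u<\lambda$ and $n\geq1$. If $v(\Delta^m)\leq(m-p^n)u$ for some $m\geq0$, then
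\[p^{n/d}\leq1+2pu\sum_{j=0}^{n-1}\frac1{\lambda_j}.\]
\end{corollary}

\begin{proof}
The hypothesis forces $m\geq p^n$ and $\Delta^m\neq0$, so $i_0,\dots,i_{n-1}$ are finite. Apply Proposition~\ref{interpolate} with $N=p^n$. By Lucas's theorem, the functions $\nu\mapsto\binom{\nu}{\ell}\bmod p$ with $\ell<p^{j+1}$ depend only on $\nu$ modulo $p^{j+1}$. By unitriangularity, they form a basis of the $\BF_p$-valued functions on $\BZ/p^{j+1}\BZ$. So condition (2) of Proposition~\ref{count} holds with $w_j=p^{j+1}u$. Condition (1) holds with $r_j=i_j$ by \eqref{close}. Finally, $r_j-r_{j-1}\geq i_j/2=p^j\lambda_j/2$.
\end{proof}

\begin{prop}\label{gap}
There is a constant $c=c(p,d)>0$ such that for all $n\geq0$,
\[\lambda_n\geq\min\bigl(\lambda/2,\ c\,i_0\,p^{n/d}\bigr).\]
\end{prop}

\begin{proof}
Put $B=2+5p\sum_{e\geq1}ep^{-e/d}$ and $c=1/(5p^2B)$. The statement is clear for $n\leq1$, because $\lambda_n\geq\lambda_0=i_0$. So suppose that $n\geq2$ and $\lambda_n<\lambda/2$.

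Let $1\leq e<n$ and put $u=2\lambda_{e+1}$. Then $u<\lambda$, and
\[v(\Delta^{p^{e+1}})=p^{e+1}u/2\leq(p^{e+1}-p^e)u.\]
Write $B_e=\sum_{j<e}\lambda_0/\lambda_j$, so that $1\leq B_e\leq e$. Corollary~\ref{key} gives
\begin{equation}\label{bootstrap}
p^{e/d}\leq1+4pB_e\frac{\lambda_{e+1}}{\lambda_0}\leq5pB_e\frac{\lambda_{e+1}}{\lambda_0}\qquad(1\leq e<n).
\end{equation}
Using $B_e\leq e$, we first deduce that $\lambda_0/\lambda_{e+1}\leq5pe\,p^{-e/d}$ in this range. Summing these bounds shows that $B_{n-1}\leq B$. Now \eqref{bootstrap} with $e=n-1$ gives $\lambda_n\geq\lambda_0p^{(n-1)/d}/(5pB)\geq c\,i_0\,p^{n/d}$.
\end{proof}

We turn to slow automorphisms. For these, Corollary~\ref{key} shows that $v(\Delta^m)$ is linear in $m$ up to a bounded error.

\begin{prop}\label{bounded}
There is a constant $C=C(p,d)$ such that, if $\sigma$ is slow and $E=C\lambda(\lambda/i_0)^d$, then
\[m\lambda-E\leq v(\Delta^m)\leq m\lambda\qquad\text{for all }m\geq0.\]
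\end{prop}

\begin{proof}
The upper bound is part of \eqref{fekete}. Proposition~\ref{gap} gives $1/\lambda_j\leq2/\lambda+p^{-j/d}/(ci_0)$. So for $u<\lambda$, the right side of the inequality in Corollary~\ref{key} is at most $1+4pn+C_1\lambda/i_0$, where $C_1$ depends only on $p$ and $d$. Let $n$ be the least positive integer with
\[p^{n/d}>1+4pn+C_1\lambda/i_0.\]
We have $\lambda/i_0\geq1$, and $1+4pe-\frac12p^{e/d}$ is bounded above for $e\geq0$. So the minimality of $n$ gives $p^n\leq C(\lambda/i_0)^d$ for a suitable $C=C(p,d)$. For this $n$ the conclusion of Corollary~\ref{key} is false. Hence $v(\Delta^m)>(m-p^n)u$ for all $m$ and all $0<u<\lambda$. Let $u$ tend to $\lambda$.
\end{proof}

A two-sided bound of this kind is stable under perturbation.

\begin{lem}\label{shadow}
Let $S$ and $S'$ be additive operators on $K$, and let $\rho\in\BR$ and $E\geq0$. Suppose that $m\rho-E\leq v(S^m)\leq m\rho$ for all $m\geq0$, and that $v(S'-S)>\rho+2E$. Then for all $m\geq0$,
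\[v(S'^m-S^m)>m\rho\qquad\text{and}\qquad v(S'^m)=v(S^m).\]
\end{lem}

\begin{proof}
Expand $S'^m$ as a sum of words in $S$ and $S'-S$. A word with $e\geq1$ factors $S'-S$ contains at most $e+1$ blocks of consecutive factors $S$. Its valuation is therefore greater than
\[(m-e)\rho-(e+1)E+e(\rho+2E)=m\rho+(e-1)E\geq m\rho.\]
This is the first assertion. The second follows because $v(S^m)\leq m\rho$.
\end{proof}

As a result, the entire tail of the ramification sequence is computed by one derivation. Put
\[\delta_n=\sum_{j=1}^d\bigl(\sigma^{p^n}(t_j)-t_j\bigr)\frac{\partial}{\partial t_j}.\]
By Lemma~\ref{taylor}, $\delta_n(a)$ is the linear part of $\tau(a)$ evaluated at $y_{p^n}$, and $v(y_{p^n})\geq i_n$. Hence
\begin{equation}\label{linearpart}
v(\delta_n)\geq i_n\qquad\text{and}\qquad v(\delta_n-\Delta^{p^n})\geq2i_n.
\end{equation}

\begin{corollary}\label{derivation}
Suppose that $\sigma$ is slow and $p^n>4C(\lambda/i_0)^d$. Then for all $m\geq0$,
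\[v(\delta_n^m-\Delta^{mp^n})>mp^n\lambda\qquad\text{and}\qquad v(\delta_n^m)=v(\Delta^{mp^n}).\]
In particular, $i_{n+e}=v(\delta_n^{p^e})$ for all $e\geq0$.
\end{corollary}

\begin{proof}
Put $\rho=p^n\lambda$, so that $\rho>4E$. By Proposition~\ref{bounded}, $2i_n\geq2\rho-2E>\rho+2E$. In view of \eqref{linearpart}, Lemma~\ref{shadow} applies with $S=\Delta^{p^n}$ and $S'=\delta_n$.
\end{proof}

Unlike $\Delta$, a derivation is linear over $K^p$. What remains is a question about a single matrix. Its last step is a Frobenius descent of the kind used for linear recurrences in \cite{derksen}.

\begin{lem}\label{periodic}
Let $\delta$ be a $K^p$-linear operator on $K$ that is not nilpotent. Let $\rho$ be the least valuation of its eigenvalues in an algebraic closure $\Omega$ of $K^p$. Then the sequence $v(\delta^{p^e})-\rho p^e$ is eventually periodic.
\end{lem}

\begin{proof}
Write $\delta(t^\beta)=\sum_\alpha M_{\alpha\beta}t^\alpha$. By orthogonality, $v(\delta)$ equals
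\[v(M):=\min_{\alpha,\beta}\bigl(v(M_{\alpha\beta})+v(t^\alpha)-v(t^\beta)\bigr).\]
We use this formula for all matrices over $\Omega$. Let $\pi$ be an eigenvalue of valuation $\rho$. Write the distinct eigenvalues as $\pi\gamma_1,\dots,\pi\gamma_s$ with $\gamma_1=1$, and let $\Pi_1,\dots,\Pi_s$ be the projections onto the generalized eigenspaces. A large $p$-power kills the nilpotent part of $M$, so for large $e$,
\[M^{p^e}=\pi^{p^e}\sum_j\gamma_j^{p^e}\Pi_j.\]

A maximal subfield of the valuation ring of $\Omega$ is algebraically closed and maps onto the residue field. Choose $b_1,\dots,b_s$ in such a subfield with $v(\gamma_j-b_j)>0$. Then $b_1=1$, and $v$ is trivial on $F=\BF_p(b_1,\dots,b_s)$. For $z\in F^s$ put $w(z)=v(\sum z_j\Pi_j)$. This is finite for $z\neq0$, since the $\Pi_j$ are linearly independent. The sets $\{z\in F^s:w(z)\geq r\}$ form a chain of $F$-subspaces, so $w$ takes only finitely many values. As $v(\gamma_j^{p^e}-b_j^{p^e})\to\infty$, we conclude that for large $e$,
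\[v(\delta^{p^e})-\rho p^e=w(b^{(e)}),\qquad\text{where }b^{(e)}=(b_1^{p^e},\dots,b_s^{p^e}).\]

It now suffices to show that, for a subspace $V\subset F^s$, the condition $b^{(e)}\in V$ is eventually periodic in $e$. Let $V_e$ be the $F$-span of $V\cap(F^{p^e})^s$. These subspaces decrease, so they equal a fixed $V_\infty$ for large $e$. For such $e$, we have $b^{(e)}\in V$ if and only if $b^{(e)}\in V_\infty$. The reduced echelon basis of $V_\infty$ has entries in $\bigcap_eF^{p^e}$. This intersection is a finite field $\BF_{p^g}$, because $F$ is finitely generated. Thus $V_\infty$ is cut out by linear equations over $\BF_{p^g}$, and $b^{(e)}\in V_\infty$ if and only if $b^{(e+g)}\in V_\infty$.
\end{proof}

\begin{corollary}\label{eigen}
Suppose that $\sigma$ is slow and $p^n>4C(\lambda/i_0)^d$. Then $p^n\lambda$ is the least valuation of an eigenvalue of $\delta_n$, and the sequence $(\lambda p^e-i_e)_{e\geq0}$ is eventually periodic.
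\end{corollary}

\begin{proof}
By Corollary~\ref{derivation}, $v(\delta_n^{p^e})=i_{n+e}$ is finite for all $e$, so $\delta_n$ is not nilpotent. With $\rho$ as in Lemma~\ref{periodic}, the sequence $i_{n+e}-\rho p^e$ is eventually periodic. Dividing by $p^e$ and letting $e\to\infty$ gives $\rho=p^n\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainresult}]
Part (1) is Proposition~\ref{gap}. In part (2), the bounds on $\varepsilon_n$ come from Proposition~\ref{bounded}, and eventual periodicity comes from Corollary~\ref{eigen}. That corollary also shows that $\lambda$ is rational, since nonzero elements algebraic over $K^p$ have rational valuation. If $i(\sigma^{-1}\sigma')>\lambda+2E$, then $v(\sigma'-\sigma)>\lambda+2E$. Lemma~\ref{shadow}, applied to $\sigma-1$ and $\sigma'-1$, then gives $i_n(\sigma')=i_n(\sigma)$ for all $n$. Optimality was shown in Example~\ref{sharp}.
\end{proof}

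\begin{proof}[Proof of Theorem~\ref{criterion}]
We may assume that $k$ is perfect and that $f$ is not the identity. Use the coordinates $t_j=x_j$, and take $C'=\max(c^{-d},2^{d+2}C)$. The least valuation of an eigenvalue of $\delta_n$ is $\rho=\min_\ell\ord(P_{n,\ell})/\ell$. Since $i_0\geq1$, Corollary~\ref{eigen} shows that $\rho=p^n\lambda$ whenever $\lambda\leq2\Lambda$. In particular, $\lambda\leq\Lambda$ implies $\rho\leq\Lambda p^n$ and the stated formula.

Conversely, suppose that $\rho\leq\Lambda p^n$. By \eqref{linearpart}, $i_n\leq v(\delta_n)\leq\rho$. Hence $\lambda_n\leq\Lambda<c\,i_0\,p^{n/d}$, and Proposition~\ref{gap} gives $\lambda\leq2\Lambda$. Therefore $\lambda=\rho/p^n\leq\Lambda$.
\end{proof}

\section{Applications to Nonarchimedean Dynamics and Further Questions}\label{dynamics}

Now let $k$ be an algebraically closed field of characteristic $p$, complete for a nontrivial real valuation $v$, with residue field $\tilde k$. In one variable, Lindahl and Rivera-Letelier \cite{optimal,generic} showed that minimal ramification keeps other periodic points away from a parabolic fixed point. Lindahl and Nordqvist \cite{periodicpts} treated $2$-ramified series. The corresponding bound for $b$-ramified series was conjectured in \cite{kk} and proved in \cite{nrl}. We show that slow ramification restricts the position of periodic points in any dimension.

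Let $A=k\langle x_1,\dots,x_d\rangle$ be the Tate algebra with its Gauss valuation $v$, and let $K$ be the completion of its fraction field. The monomials $x^\alpha$ with $0\leq\alpha_j<p$ form an orthogonal basis of $A$ over $k\langle x_1^p,\dots,x_d^p\rangle$, the subring of $p$-th powers. So $x_1,\dots,x_d$ are coordinates on $K$.

Let $f=(f_1,\dots,f_d)$, where $f_j\in A$ and $v(f_j-x_j)>0$. Then $f$ is an automorphism of the closed polydisc $\CO_k^d$. The map $a\mapsto a\circ f$ extends to a wild automorphism $\sigma$ of $K$ with $i_n=\min_jv((f^{p^n})_j-x_j)$. The results of Section~\ref{proofs} therefore describe the rate at which $f^{p^n}$ converges uniformly to the identity.

\begin{theorem}\label{points}
If $\sigma$ is slow, there is a nonzero polynomial $h\in\tilde k[x_1,\dots,x_d]$ that vanishes at the reduction of every periodic point of $f$ in $\CO_k^d$. Consequently, if $f$ is not the identity and the reductions of its periodic points are Zariski dense, then $i_n\geq c\,i_0\,p^{n(1+1/d)}$ for all $n$.
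\end{theorem}

\begin{proof}
Choose $n$ as in Corollary~\ref{derivation}. The group $v(K^\times)=v(k^\times)$ is divisible, so Corollary~\ref{eigen} provides $\pi\in k$ with $v(\pi)=p^n\lambda$. The derivation $\xi=\pi^{-1}\delta_n$ preserves $A$. By Corollary~\ref{derivation} and Proposition~\ref{bounded}, we have $-E\leq v(\xi^m)\leq0$ for all $m$.

Let $\sum_{\ell=0}^Rg_\ell Z^\ell$ be the characteristic polynomial of $\xi$ over $k\langle x_1^p,\dots,x_d^p\rangle$. Its roots have nonnegative valuation, so $v(g_\ell)\geq0$ for all $\ell$. Let $s$ be the least index with $v(g_s)=0$. Choose a power $q$ of $p$ such that $q\,v(g_\ell)>E$ for all $\ell<s$. Since $v(\xi^{qs})\leq0$, some basis monomial $a$ satisfies $v(\xi^{qs}a)\leq0$. Scale $g_s\cdot\xi^{qs}a$ by a constant so that it has valuation $0$, and let $h$ be its reduction.

Suppose that $y$ is a periodic point at whose reduction $h$ does not vanish. Put $z_m=(\xi^{qm}a)(y)$. Then $g_s(y)$ is a unit, $v(z_s)\leq0$, and $v(z_m)\geq-E$ for all $m$.

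The orbit of $y$ is finite and $f^{p^e}(y)\to y$, so $f^{p^e}(y)=y$ for some $e$. Thus every function in $\Delta^{p^e}A$ vanishes at $y$. The first inequality of Corollary~\ref{derivation} now shows that $v(z_m)>0$ for all large $m$.

The $g_\ell$ commute with $\xi$, so we may raise the Cayley--Hamilton identity to the $q$-th power term by term. Applying the result to $\xi^{qm}a$ and evaluating at $y$ gives
\[\sum_{\ell=0}^Rg_\ell(y)^q\,z_{m+\ell}=0\qquad(m\geq0).\]
The terms with $\ell<s$ have positive valuation. So if $z_{m+s+1},\dots,z_{m+R}$ have positive valuation, then so does $z_{m+s}$. Descending induction on $m$ gives $v(z_s)>0$, a contradiction. The last assertion follows from Proposition~\ref{gap}.
\end{proof}

For a germ at a fixed point, the hypothesis can be checked on the formal series, for instance by Theorem~\ref{criterion}.

\begin{corollary}
Suppose that $f\in\CN_d(k)$ converges near the origin and is slow as a formal map. Then for every sufficiently small $\pi\in k^\times$, the reductions of the points $y/\pi$, where $y$ ranges over the periodic points of $f$ in $\pi\CO_k^d$, lie on a hypersurface in $\tilde k^d$.
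\end{corollary}

\begin{proof}
Choose $n$ with $i_n(f)<c\,i_0(f)\,p^{n(1+1/d)}$. For $v(\pi)$ large, the map $x\mapsto\pi^{-1}f(\pi x)$ is an automorphism of the unit polydisc of the kind considered above. For each fixed $e$, its $e$-th ramification number is $i_e(f)v(\pi)+O(1)$ as $v(\pi)\to\infty$. So it eventually satisfies the same strict inequality, and it is then slow by Proposition~\ref{gap}. Apply Theorem~\ref{points}.
\end{proof}

Theorem~\ref{mainresult} does not say what happens above the gap. In one variable, Artin--Schreier--Witt towers and the field of norms realize every growth exponent $\theta\geq2$. Formal groups realize certain rational exponents between $1+1/d$ and $2$.

\begin{question}
Is every real $\theta\geq1+1/d$ equal to $\lim_n\frac1n\log_pi_n(f)$ for some $f\in\CN_d(\overline{\BF}_p)$?
\end{question}

For $d>1$ the order of tangency also differs from the multiplicity of the fixed point,
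\[m_n(f)=\dim_kk[[x_1,\dots,x_d]]\big/\bigl((f^{p^n})_1-x_1,\dots,(f^{p^n})_d-x_d\bigr).\]
Since $m_n(f)\geq(i_n(f)+1)^d$, Theorem~\ref{mainresult} gives $m_n(f)\geq c^dp^{n(d+1)}$ when $f$ is fast. Our argument gives no upper bound for $m_n(f)$ when $f$ is slow.

\begin{question}
If $m_n(f)=o(p^{n(d+1)})$, must $m_n(f)=O(p^{nd})$?
\end{question}

\end{document}
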